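\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ha}{\widehat\alpha}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[Wandering intervals and break points]{Wandering intervals over self-similar interval exchange transformations: one break point suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37E05; Secondary: 37C15, 37B10}
\keywords{interval exchange transformations, wandering intervals, Salem numbers, discrepancy}

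\begin{abstract}
We prove that every self-similar exchange of $r$ intervals whose expansion factor is not quadratic is a factor of an affine exchange of at most $r+1$ intervals with wandering intervals. The hypothesis cannot be dropped, and $r+1$ cannot be replaced by $r$. For an arbitrary self-similar exchange we give a necessary and sufficient condition: an affine Denjoy counterexample exists if and only if there is one whose log-derivative has bounded variation, and if and only if some orbit satisfies an inequality between entropy and discrepancy.
\end{abstract}


\maketitle

\section{Introduction}

Denjoy's theorem \cite{De} excludes wandering intervals for a circle diffeomorphism with irrational rotation number whose log-derivative has bounded variation. In higher genus even piecewise affine maps can have them. The first example is due to Levitt \cite{Le}. Camelier and Gutierrez \cite{CG} found one that is semi-conjugate to a self-similar interval exchange transformation (IET), and Cobo \cite{Co} related the phenomenon to the spectrum of the renormalization.

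Let $T$ be a self-similar IET on $r$ intervals, $R$ the matrix of its loop in the Rauzy diagram, and $\theta_1$ the Perron--Frobenius eigenvalue of $R$. Bressaud, Hubert and Maass \cite{BHM} proved that some affine interval exchange transformation (AIET) with wandering intervals is semi-conjugate to $T$, provided $\theta_1$ has a real Galois conjugate $\theta_2$ with $1<\theta_2<\theta_1$. Cobo, Guti\'errez-Romo and Maass \cite{CGM1,CGM2} treated non-real eigenvalues of modulus larger than one. They need a further hypothesis, the unique representation property, which they verify for the cubic Arnoux--Yoccoz map. Marmi, Moussa and Yoccoz \cite{MMY2} obtained wandering intervals over almost every IET of genus at least two, a result that does not address the countably many self-similar ones.

In these works the affine map has one slope over each of the $r$ intervals. Under that restriction there is an obstruction. Bressaud, Bufetov and Hubert \cite{BBH} gave infinitely many self-similar exchanges of four intervals, with $\theta_1$ a Salem number, over which no such map has a wandering interval. Our main result is that one additional change of slope removes the obstruction, together with every hypothesis on the position of the conjugates.

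\begin{theo}\label{main}
Let $T$ be a self-similar IET on $r$ intervals. If $\theta_1$ is not a quadratic number, then there is an AIET on at most $r+1$ intervals that has wandering intervals and is semi-conjugate to $T$.
\end{theo}

Since $\theta_1$ is a unit, the hypothesis of \cite{BHM} implies ours. Pisot and Salem numbers of degree at least three are now allowed. Geometrically, the only surfaces left out are the square-tiled ones. The theorem is sharp in two respects: it is false with $r$ in place of $r+1$, and it can fail for quadratic $\theta_1$ even when $R$ has a real eigenvalue in $(1,\theta_1)$ (see section \ref{sharp}).

Our second result has no algebraic hypothesis. Write $S_k\psi$, $k\in\ZZ$, for the Birkhoff sums of a function $\psi$, and let
$$D_k(x,t)=S_k\one_{[0,t)}(x)-kt$$
be the discrepancy of the orbit of $x$. Here $x$ may also be the left limit at a point.

\begin{theo}\label{criterion}
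For every self-similar IET $T$ the following are equivalent.
\begin{enumerate}
\item Some AIET semi-conjugate to $T$ has a wandering interval.
\item Some generalized interval exchange semi-conjugate to $T$, whose log-derivative has bounded variation, has a wandering interval.
\item There are $x$ and $C>0$ such that every finitely supported probability vector $(p_k)_{k\in\ZZ}$ satisfies
$$-\sum_k p_k\log p_k\le C+C\sup_{0\le t\le1}\Big|\sum_k p_kD_k(x,t)\Big|.$$
\end{enumerate}
\end{theo}

The Denjoy--Koksma inequality provides infinitely many times of bounded discrepancy, and so contradicts (3). Theorem \ref{criterion} says that an averaged form of this argument is the only obstruction to an affine counterexample with finitely many intervals.

\subsection{Reader's guide}

Following \cite{CG,Co,BHM}, we look for a step function $\psi$ and a point $x$ with
\begin{equation}\label{summable}
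\sum_{k\in\ZZ}e^{S_k\psi(x)}<\infty ,
\end{equation}
and we blow up the orbit of $x$. Section \ref{prelim} reduces \eqref{summable} to a property of Rokhlin towers: one floor of each tower must carry a definite proportion of the weight. The difficulty comes from near ties between floors.

We take $\psi$ proportional to $\gamma+\one_{[0,t)}$, with $\gamma$ constant on the exchanged intervals, and we choose $t$ digit by digit. Section \ref{break} describes what the digits can do. Most of them are used to steer the sums of $\psi$ over the towers along a prescribed sequence of large vectors. This is possible even when the relevant eigenvalue has modulus one. After this, a block of about $\log n$ levels near level $n$ contains a bounded number of near ties, all between best occurrences of letters in the sense of \cite{BHM}. The remaining digits break each of these ties by a multiple of $\log n$, which is enough for summability. The induction is carried out in section \ref{proofmain}.

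Theorem \ref{criterion} is proved in section \ref{proofcriterion}. There we shadow a function of bounded variation by a step function, and absorb the error with a second step function built on the translation surface. Section \ref{sharp} discusses the hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Towers and paths}

Let $A=\{1,\dots,r\}$ and $0=b_0<\dots<b_r=1$. The map $T$ acts on $I=[0,1)$ and translates $I_a=[b_{a-1},b_a)$ by $\delta(a)$. Its length vector $\lambda$ satisfies $R\lambda=\theta\lambda$, where $\theta=\theta_1$. The first return map to $I^{(n)}=[0,\theta^{-n})$ is a rescaled copy of $T$. Recall that $R$ is primitive and unimodular, and that $T$ is minimal, uniquely ergodic and without connections (see \cite{Ve2,CG}).

Let $\sigma(a)$ be the itinerary of $\theta^{-1}I_a$ until it returns to $I^{(1)}$. The substitution $\sigma$ has matrix $M={}^tR$. A \emph{factor} is a subword of some $\sigma^n(a)$. We regard $\gamma\in\CC^A$ as a function constant on each $I_a$, and extend it additively to words. Thus $\gamma(\sigma(w))=(M\gamma)(w)$.

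The number $\theta$ is larger in modulus than its other conjugates, so its powers have the same degree as $\theta$. Repeating the loop, we may therefore assume:
\begin{itemize}
\item all entries of $M$ are at least $2$;
\item every eigenvalue $\beta$ for which $\beta/|\beta|$ is a root of unity is positive.
\end{itemize}
We write $P^u,P^c,P^s$ for the spectral projections of $M$ corresponding to moduli $>1$, $=1$ and $<1$.

Let $X=\{t^+:0\le t<1\}\cup\{t^-:0<t\le1\}$, ordered naturally with $t^-<t^+$, and identify $t$ with $t^+$. The space $X$ is compact in the order topology. By one-sided limits, $T$ extends to a homeomorphism of $X$ and step functions extend to continuous functions. We put $S_k\psi=\sum_{0\le i<k}\psi\circ T^i$ for $k\ge0$ and $S_k\psi=-\sum_{k\le i<0}\psi\circ T^i$ for $k<0$.

The \emph{tower} $a$ of level $n$ has base $\theta^{-n}I_a$ and \emph{floors} $T^k(\theta^{-n}I_a)$, $0\le k<|\sigma^n(a)|$. If $F$ is the floor of height $k$ and $y$ is in the base, we write $S^F\psi(y)=S_k\psi(y)$. If $\psi$ is constant on the floors of level $n$, we omit $y$, and we let $\bs_n(\psi)\in\RR^A$ be the vector of its sums over the complete towers. Then $\bs_{n+1}(\psi)=M\bs_n(\psi)$.

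Floors are described by the prefix-suffix decomposition. An \emph{edge} from $c$ to $a$ is a decomposition $\sigma(a)=pcs$, or equivalently a floor of the tower $a$ of level one that lies in $I_c$. The floors of the tower $a$ of level $n$ correspond to the \emph{paths} $e_0\dots e_{n-1}$, where $e_j$ goes from $c_j$ to $c_{j+1}$ and $c_n=a$. We call $c_j$ the vertex at level $j$. If $p_j$ is the prefix of $e_j$, the floor $F$ has height $\sum_j|\sigma^j(p_j)|$, and
\begin{equation}\label{prefix}
S^F\gamma=\sum_{j<n}(M^j\gamma)(p_j),\qquad \gamma\in\CC^A .
\end{equation}

\subsection{Semi-conjugacies and summable points}

We consider bijections $f$ of $[0,1)$ that map each of $r$ consecutive intervals $I'_a$ increasingly onto an interval, the images being ordered as for $T$. Such a map is \emph{semi-conjugate} to $T$ if there is a continuous nondecreasing surjection $h$ of $[0,1]$ with $h(\overline{I'_a})=\overline{I_a}$ and $h\circ f=h+\delta(a)$ on $I'_a$. This is the relation $h\circ f=T\circ h$, where $T$ may take either one-sided value at a discontinuity, as in \cite{BHM}.

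The map $f$ is an AIET on $m$ intervals if the $I'_a$ can be subdivided into $m$ intervals in all, on each of which $f$ is affine. Its log-derivative has bounded variation if on each $I'_a$ it is a primitive of the exponential of a function of bounded variation. A \emph{wandering interval} is an open interval on which all iterates of $f$ are continuous and whose iterates are pairwise disjoint.

We say that $x\in X$ is \emph{summable} for $\psi$ if \eqref{summable} holds. The next lemma is the construction of \cite{CG}; see also \cite[Section 4]{BHM}.

\begin{lemma}\label{blowup}
Let $\psi$ be a step function with $m$ jumps outside $\{b_0,\dots,b_r\}$. If $\psi$ has a summable point, then some AIET on $r+m$ intervals with wandering intervals is semi-conjugate to $T$.
\end{lemma}

\begin{proof}
Let $\mu$ be the probability on $X$ that gives $T^kx$ a mass proportional to $e^{S_k\psi(x)}$. The function $g(t)=\mu\{y:y<t^+\}$ is strictly increasing. Let $h$ be its continuous monotone left inverse. If $T$ is a translation and $\psi$ is constant on $[t,t')$, then $T$ multiplies $\mu$ by $e^\psi$ there. Define $f$ on $[g(t),g(t'))$ as the affine map of slope $e^\psi$ sending $g(t)$ to $g(Tt)$. Then $h$ is a semi-conjugacy, and the intervals corresponding to the atoms of $\mu$ are wandering.
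\end{proof}

\begin{lemma}\label{marked}
Let $\psi$ be a step function of mean zero, and let $Z<\infty$. Assume that, for infinitely many levels, each tower $a$ has a floor $F_a$ such that
$$\sum_F e^{S^F\psi(y)-S^{F_a}\psi(y)}\le Z$$
for all $y$ in its base, the sum being over the floors of that tower. Then $\psi$ has a summable point.
\end{lemma}

\begin{proof}
The Schauder--Tychonoff theorem gives a probability $\mu$ on $X$ and $c>0$ with $\mu(TY)=c\int_Ye^\psi d\mu$ for all Borel sets $Y$. Then $1=c^k\int e^{S_k\psi}d\mu$ for all $k$. Since $S_k\psi/k\to0$ uniformly, $c=1$.

At each of the given levels some tower has mass at least $1/r$, so its floor $F_a$ has mass at least $1/(rZ)$. The lengths of the floors tend to zero. Hence $\mu$ has an atom $x$, and $\mu\{T^kx\}=e^{S_k\psi(x)}\mu\{x\}$ shows that $x$ is summable.
\end{proof}

\subsection{The algebraic hypothesis}

The hypothesis of Theorem \ref{main} is used only through the next lemma. It extends the Galois argument of \cite{BHM} to the translation vector $\delta$. We first define $\omega_a\in\ZZ^A$ by
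$$\omega_a(b)=\one\{TI_b\text{ is to the left of }TI_a\}-\one\{I_b\text{ is to the left of }I_a\},$$
and let $H\subset\RR^A$ be the span of the $\omega_a$. One checks on each $I_b$ that
\begin{equation}\label{omega}
\one_{[0,Tt)}\circ T-\one_{[0,t)}=\omega_a\qquad(t\in I_a).
\end{equation}
Integrating gives $\delta(a)=\langle\lambda,\omega_a\rangle$. Since $\omega_a(b)=-\omega_b(a)$, we get $\delta=-\sum_b\lambda_b\omega_b\in H$.

\begin{lemma}\label{galois}
Assume $\theta$ is not quadratic. Then $M$ has an eigenvalue $\beta\ne\theta$, with $|\beta|\ge1$ and $\beta\neq 1$, and an eigenvector $\Gamma\in\QQ(\beta)^A$ such that, for some $c>0$,
$$|\Gamma(w)|\ge c|w|^{-r}\quad\text{for every nonempty factor }w .$$
Moreover $\langle\lambda,\Gamma\rangle=0$, and $\Gamma\in H\otimes\CC$ if $|\beta|=1$.
\end{lemma}

\begin{proof}
The unit $\theta$ has degree at least three, so it has a conjugate $\theta'\ne\theta^{\pm1}$. Consider two eigenvectors of $M$ in $\QQ(\theta)^A$: a positive one, for the eigenvalue $\theta$, and $\delta$, for the eigenvalue $\theta^{-1}$. Neither vanishes on a nonempty factor. For $\delta$ this is because $T$ has no periodic point.

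Apply the embedding $\theta\mapsto\theta'$ to the first vector if $|\theta'|>1$, and to $\delta$ otherwise. This gives $\Gamma$, with $\beta=\theta'$ or $\beta=1/\theta'$ respectively. The nonzero algebraic number $\Gamma(w)$ has bounded denominator, and its conjugates are $O(|w|)$. Taking its norm gives the lower bound. The last two assertions hold because $\beta\ne\theta$ and $H$ is a rational subspace.
\end{proof}

\section{Construction of the break point}\label{break}

\subsection{Digits}

Let $\cO=\{T^q0:q\ge0\}$. For $\tau=T^q0$, let $\xi(\tau)$ be the sum of the $\omega_a$ over the first $q$ letters $a$ of the itinerary of $0$. These vectors span $H$. Summing \eqref{omega} gives
$$\one_{[0,\tau)}=\xi(\tau)+g-g\circ T,\qquad g=\sum_{i=1}^q\one_{[0,T^i0)} .$$
If $q<|\sigma^n(1)|$, then $g$ is constant on $I^{(n)}$, so
\begin{equation}\label{xi}
\bs_n(\one_{[0,\tau)})=M^n\xi(\tau).
\end{equation}
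We also have $\langle\lambda,\xi(\tau)\rangle=\tau$. Self-similarity and \eqref{xi} give $\xi(\tau/\theta)=M^{-1}\xi(\tau)$, so $MH=H$.

Fix a finite set $\cD\subset\cO$ of \emph{digits}, containing $0$. Choose $B_0$ such that every digit is $T^q0$ with $q<|\sigma^{B_0}(1)|$, and then $B>B_0$ with $I^{(B-B_0)}\subset I_1$. The nonnegative multiples of $B$ are called \emph{slots}. Given $\gamma\in\RR^A$ and a digit $\tau_j$ for each slot $j$, define
$$t_n=\sum_{j<n}\theta^{-j}\tau_j,\qquad
\varphi_j=\one_{[t_j,t_{j+B})}-M^{-j}P^u\xi(\tau_j),\qquad
\psi_n=\gamma+\sum_{j<n}\varphi_j ,$$
where $j$ and $n$ are slots. With $t=\lim t_n$, the functions $\psi_n$ converge on $I$ to a step function
\begin{equation}\label{psi}
\psi=\gamma'+\one_{[0,t)},\qquad\gamma'\in\RR^A .
\end{equation}
Expansions of a discontinuity of this kind go back to Veech's work on rotations \cite{Ve1}. Subtracting the unstable part is the correction used in \cite{MMY1,CF}.

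\begin{lemma}\label{digits}
The following hold for every choice of digits.
\begin{enumerate}
\item $t_j=T^{q_j}0$, with $q_0=0$ and $q_j<|\sigma^{j-B+B_0}(1)|$ for $j>0$. The map $T^{q_j}$ translates $I^{(j)}$ by $t_j$.
\item For $n\ge j+B_0$ one has $\bs_n(\one_{[t_j,t_{j+B})})=M^{n-j}\xi(\tau_j)$. Hence $\bs_n(\varphi_j)=M^{n-j}(P^c+P^s)\xi(\tau_j)$, and $\varphi_j$ has mean zero.
\item There is $C_0$, depending only on $T$, $\cD$ and $B$, such that $|S^F(\psi-\psi_n)|\le C_0$ for every slot $n$ and every floor $F$ of level $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j>0$ the interval $I^{(j)}$ lies in the base of the tower $1$ of level $j-B+B_0$. So the bound on $q_j$ implies that $T^{q_j}$ translates $I^{(j)}$. It also implies that the $q_j$ steps following a visit to $I^{(j)}$ remain in the same passage through any tower of level at least $j$.

By self-similarity, $\theta^{-j}\tau_j$ is the left endpoint of a floor of the tower $1$ of level $j+B_0$. Therefore so is $t_{j+B}=T^{q_j}(\theta^{-j}\tau_j)$, and (1) follows by induction. The same remark shows that $[t_j,t_{j+B})$ and $[0,\theta^{-j}\tau_j)$ are visited equally often in a tower of level $n$. Now (2) follows from \eqref{xi}.

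For (3), write $\psi-\psi_n=\one_{[t_n,t)}-v$. The interval $[t_n,t)$ lies in $T^{q_n}I^{(n)}$, so it is visited at most once in a tower of level $n$. The vector $v=\sum_{j\ge n}M^{-j}P^u\xi(\tau_j)$ satisfies $\|M^iv\|\le C\rho^{n-i}$ for $i\le n$, with $\rho<1$. Apply \eqref{prefix}.
\end{proof}

\subsection{Steering the central component}

If $1$ is an eigenvalue of $M$, all the digits might a priori push the tower sums in the same direction. The next lemma excludes this.

\begin{lemma}\label{nodrift}
Let $\alpha$ be a linear form on $\RR^A$ with $\alpha\circ M=\alpha$. If $\alpha(\xi(\tau))\ge0$ for all $\tau\in\cO$, then $\alpha$ vanishes on $H$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of left endpoints of floors of all levels. It contains $\cO$ and the backward orbits of $b_0,\dots,b_{r-1}$. For $p\in\mathcal P$ put $\ha(p)=\alpha(\bs_n(\one_{[0,p)}))$, which does not depend on $n$ for large $n$. Then $\ha=\alpha\circ\xi$ on $\cO$, and \eqref{omega} gives
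\begin{equation}\label{incr}
\ha(Tp)-\ha(p)=\alpha(\omega_a)\qquad(p\in I_a;\ p,Tp\in\mathcal P).
\end{equation}

Across a floor of the tower $a$, of any level, $\ha$ increases by $\alpha(\one_{I_a})$. So at the left endpoint of the floor $e_0\dots e_{n-1}$ it equals $\ha(b_{c_0-1})+\sum_j\rho(e_j)$, for a fixed real function $\rho$ on edges. Every floor contains a floor of the tower $1$ of the next level, whose left endpoint is in $\cO$. Thus $\ha$ is bounded below, and every closed path has nonnegative $\rho$-weight. Decomposing a path into a simple path and simple cycles, we see that $\ha$ takes finitely many values below any given bound. In particular there are finitely many \emph{records}, that is, points $p=T^{-k}b_l$ with $k\ge0$ and $\ha(p)<\ha(T^ip)$ for $1\le i\le k$.

Suppose $\ha$ is unbounded on $\cO$. Its increments along the orbit are bounded. Taking the last minimum before a large value, we find for each $m$ a point $\tau\in\cO$ with $\ha(\tau)<\ha(T^i\tau)$ for $1\le i\le m$. Let $J_m$ be the interval of points having the same first $m$ letters as $\tau$. An endpoint of $J_m$ other than $1$ follows this itinerary until it first reaches some $b_l$, which happens before time $m$. By \eqref{incr} it is a record. So there are finitely many possibilities for $J_m$, whereas $|J_m|\to0$ by minimality. This contradiction shows that $\ha$ is bounded on $\cO$.

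Finally, given $\tau\in\cO$, apply Lemma \ref{digits} with all digits equal to $\tau$. Then $t_{kB}\in\cO$ and $\ha(t_{kB})=k\,\alpha(\xi(\tau))$. Hence $\alpha(\xi(\tau))=0$.
\end{proof}

The convex hull of $\xi(\cO)$ has nonempty interior in $H$. By Lemma \ref{nodrift} and the separation theorem, this interior contains a vector $\bar\xi\in(M-1)\RR^A$. \emph{From now on $\cD$ is taken so large that $\bar\xi$ is interior in $H$ to the convex hull of $\xi(\cD)$.}

No root of unity other than $1$ is an eigenvalue, so $(M^{-B}-1)\RR^A=(M-1)\RR^A$. Choose $\gamma_0\in P^c\RR^A$ with $(M^{-B}-1)\gamma_0=P^c\bar\xi$, and put
$$E=P^cH,\qquad \Lambda=M^B|_E,\qquad u(\tau)=P^c(\xi(\tau)-\bar\xi).$$
The convex hull of $u(\cD)$ contains a ball of $E$ centered at $0$. Given a \emph{target} sequence $\eta_n\in E$, define the error at the slot $n$ by
$$\zeta_n=P^c\bs_n(\psi_n)-\gamma_0-\eta_n .$$
Lemma \ref{digits}(2) gives
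\begin{equation}\label{recursion}
\zeta_{n+B}=M^B\big(\zeta_n+u(\tau_n)+d_n\big),\qquad d_n=\eta_n-M^{-B}\eta_{n+B}.
\end{equation}

\begin{lemma}\label{steer}
There are $\varepsilon>0$, $C_1$ and $L_0$ with the following property. Let $L_0\le L\le L'$, and let $\zeta=\sum_{s=0}^{10L}\Lambda^sv_s$ with $v_s\in E$ and $\sum\|v_s\|\le\varepsilon L$. Then there are digits $\tau^1,\dots,\tau^{L'}$ and vectors $v'_s\in E$ such that
$$\zeta+\sum_{s=1}^{L'}\Lambda^su(\tau^s)=\sum_{s=1}^{L'}\Lambda^sv'_s,\qquad\sum\|v'_s\|\le C_1 .$$
\end{lemma}

\begin{proof}
Use a Euclidean norm for which the semisimple part of $\Lambda$ is an isometry. For a linear form $\ell$ on $E$, the function $\|\ell\circ\Lambda^s\|^2$ is then a polynomial in $s$ of degree less than $2r$. Rescale $s$ by $L$ and use the equivalence of norms on polynomials of bounded degree. For $L\ge L_0$ this gives
$$\sum_{s=1}^L\|\ell\circ\Lambda^s\|\ge cL\max_{0\le s\le10L}\|\ell\circ\Lambda^s\| ,$$
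with $c>0$ independent of $\ell$ and $L$.

Let $U$ be the convex hull of $u(\cD)$, containing the ball of radius $b>0$, and take $\varepsilon=bc$. The maximum of $\ell$ on the compact convex set $\sum_{s=1}^{L'}\Lambda^sU$ is at least $|\ell(\zeta)|$. As $\ell$ is arbitrary, this set contains $-\zeta$. By the Shapley--Folkman lemma \cite{St} we can write $-\zeta=\sum\Lambda^su_s$ with $u_s\in U$, and with $u_s\in u(\cD)$ for all but at most $\dim E$ indices. Replace the exceptional $u_s$ by $u(0)$.
\end{proof}

\subsection{The target}

In the rest of this section $\beta$ and $\Gamma$ are given by Lemma \ref{galois}, and $\beta$ is not real. Thus $\beta/|\beta|$ is not a root of unity.

\begin{lemma}\label{target}
There are $\nu>0$ and complex numbers $z_n$ such that, with $\kappa=\nu/(2r)$ and for all large $n$,
$$|\re(z_n\Gamma(w))|\ge n^\nu\quad\text{for every factor $w$ with }1\le|w|\le n^\kappa .$$
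Moreover $z_{n+1}=\beta z_n$ if $|\beta|>1$, and $z_{n+1}-\beta z_n\to0$ if $|\beta|=1$.
\end{lemma}

\begin{proof}
On these factors $\Gamma$ takes $O(n^{\nu/2})$ values, all of modulus at least $cn^{-\nu/2}$. If $|\beta|>1$, take $\nu=1$ and $z_n=\beta^nz$ with $|z|=1$. The set of $z$ that fail at time $n$ has exponentially small measure, so almost every $z$ works.

Now let $\beta=e^{2\pi i\vartheta}$. By Baker's theorem \cite[Theorem 3.1]{Ba} there are $c'>0$ and $\mu\ge1$ with $\operatorname{dist}(k\vartheta,\ZZ)\ge c'k^{-\mu}$ for all $k\ge1$. Put $\nu=1/(25\mu)$. Let $\Theta_n$ be the set of $\rho\in\RR/\ZZ$ such that $\re(e^{2\pi i\rho}\Gamma(w))=0$ for some factor with $1\le|w|\le n^\kappa$. These sets increase with $n$. Call a real number $u$ \emph{safe at time $n$} if
$$\operatorname{dist}(n\vartheta+u,\Theta_n)\ge n^{2\nu-1/2}.$$
It suffices to find $u_n$, safe at time $n$, with $u_{n+1}-u_n=o(n^{-1/2})$. Then $z_n=\sqrt n\,\beta^ne^{2\pi iu_n}$ has both properties.

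Let $l_0$ be large and $l_{i+1}=l_i+\lceil l_i^{5\nu}\rceil$. Some $u$ is safe throughout $[l_0,l_1]$, since the excluded set has measure $O(l_0^{8\nu-1/2})$ modulo one. Suppose that $u=u_{l_i}$ is safe throughout $[l_i,l_{i+1}]$, and write $l=l_i$. Call \emph{obstacle} a pair $(n,\rho)$ with
$$l_i\le n\le l_{i+2},\qquad\rho\in\Theta_n,\qquad\operatorname{dist}(n\vartheta+u,\rho)\le l^{-1/4}.$$
Two obstacles with the same $\rho$ would give $\operatorname{dist}(k\vartheta,\ZZ)\le2l^{-1/4}$ for some $1\le k\le3l^{5\nu}$, contrary to Baker's bound. So there are at most $l^\nu$ obstacles.

Within distance $3l^{3\nu-1/2}$ of $u$, safety during $[l_i,l_{i+2}]$ can fail only because of an obstacle. Each obstacle excludes an interval of length at most $2l^{2\nu-1/2}$. Hence some $u'$ within this distance is safe throughout $[l_i,l_{i+2}]$. Also, $[l_i,l_{i+1}]$ contains at least $l^{4\nu}/3$ consecutive times that belong to no obstacle. Let $u_n$ equal $u$ before these times, move linearly to $u'$ during them, and equal $u'$ afterwards, up to $l_{i+1}$. The increments are $O(l^{-\nu-1/2})$, and the induction continues.
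\end{proof}

\subsection{Best paths}\label{best}

Let $z\in\CC\setminus\{0\}$. The \emph{value} of a path $e_k\dots e_{k'-1}$ is $\re\big(z\sum_j\beta^j\Gamma(p_j)\big)$. The path is \emph{best} for $z$ if its value is maximal among the paths with the same vertices at levels $k$ and $k'$. Subpaths of best paths are best. An edge from $c$ is called \emph{leftmost} or \emph{rightmost} if the corresponding floor of level one occupies that position in $I_c$.

\begin{lemma}\label{runs}
There is $B_1$, independent of $z$, such that no best path has $B_1$ consecutive edges that all have empty prefix, or are all leftmost, or are all rightmost.
\end{lemma}

\begin{proof}
An edge with empty prefix is determined by its upper vertex. A leftmost or rightmost edge is determined by its lower vertex. So a long run of one of these types contains many consecutive repetitions of a cycle of some length $P\le r$.

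The first edge of the cycle has a parallel edge, since the entries of $M$ are at least $2$. Exchanging the two in the $i$-th repetition changes the value by $\re(z'\beta^{iP})$, where $z'$ does not depend on $i$ and is nonzero by Lemma \ref{galois}. The argument of $\beta^P$ is an irrational multiple of $2\pi$. So this change is positive for some $i$ bounded independently of $z'$.
\end{proof}

For each $c\in A$ choose points $\tau^-_c$ and $\tau^+_c$ of $\cO$ in, respectively, the leftmost and the rightmost floor of level $B_1$ contained in $I_c$. We require that $\cD$ contain $\tau_c^\pm$ and $T\tau_c^\pm$ for all $c$, and then that $B>B_0+B_1$.

\begin{lemma}\label{control}
Let $0<j<n$ be slots. Let $F,F'$ be floors of one tower of level $n$, whose paths are best between the levels $j-B_1$ and $j+B_1$. Then $S^{F'}\varphi_j-S^F\varphi_j$ depends on the digits only through $\tau_j$. Denote it by $\Delta_j(\tau_j)$, so that $\Delta_j(0)=0$. If the two paths have different vertices at level $j$, then $|\Delta_j(\tau)|\ge1/4$ for some $\tau\in\cD$.
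\end{lemma}

\begin{proof}
By Lemma \ref{runs}, each of the two floors has height at least
$$\min_a|\sigma^{j-B_1}(a)|\ge|\sigma^{j-B_1-1}(1)|>q_j$$
in its tower of level $j$. Below it, the visits to $[0,\theta^{-j}\tau_j)$ are therefore as many as the visits to the image $[t_j,t_{j+B})$ of this interval under $T^{q_j}$. So we may replace $\varphi_j$ by $\tilde\varphi_{\tau_j}$, where
$$\tilde\varphi_\tau=\one_{[0,\theta^{-j}\tau)}-M^{-j}P^u\xi(\tau).$$
This proves the first assertion.

Let $c$ be the vertex of $F$ at level $j$, and let $J=[\tau_c^-,\tau_c^+)\subset I_c$. Since $\xi(T\tau_c^\pm)=\xi(\tau_c^\pm)+\omega_c$,
$$\tilde\varphi_{\tau_c^+}-\tilde\varphi_{\tau_c^-}-\tilde\varphi_{T\tau_c^+}+\tilde\varphi_{T\tau_c^-}=\one_{\theta^{-j}J}-\one_{\theta^{-j}TJ}.$$
Follow a point from the base of the tower up to $F$, and let $\theta^{-j}y_0,\dots,\theta^{-j}y_k$ be its visits to $I^{(j)}$. Then $y_{i+1}=Ty_i$, so the sum of the right side telescopes to $\one_J(y_k)-\one_{TJ}(y_0)$.

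The point $y_k$ lies in the floor of level $B_1$ whose path is the part $e_j\dots e_{j+B_1-1}$ of the path of $F$. By Lemma \ref{runs} this floor is neither leftmost nor rightmost in $I_c$, so $y_k\in J$. For $F'$ the corresponding point is outside $I_c$. Thus a signed sum of four values of $\Delta_j$ equals $-1$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

Let $\beta$ and $\Gamma$ be given by Lemma \ref{galois}. By Lemma \ref{blowup}, it is enough to find a step function with at most one jump outside $\{b_0,\dots,b_r\}$ that satisfies the hypothesis of Lemma \ref{marked}.

\subsection{A real eigenvalue}

If $\beta$ is real, then $\beta>1$ and $\Gamma$ is real. In this case $\psi=\Gamma$ works. We use the value function of \cite{BHM}. By the contraction principle there is $v\in\RR^A$ with
$$\beta v(a)=\max_{\sigma(a)=pcs}\big(\Gamma(p)+v(c)\big).$$
Give the edge $\sigma(a)=pcs$ the defect $\beta v(a)-\Gamma(p)-v(c)\ge0$, denoted $\operatorname{def}(e)$. By \eqref{prefix}, a floor $F$ of the tower $a$ of level $n$ satisfies
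$$S^F\Gamma=\beta^nv(a)-v(c_0)-\sum_{j<n}\beta^j\operatorname{def}(e_j).$$
Two different paths of zero defect, with the same length and the same ends, would give a nonempty factor $w$ with $\Gamma(w)=0$. So a floor of this tower is determined by $c_0$ together with its edges of positive defect and their levels. Let $F_a$ be a floor whose path has zero defect. The sum in Lemma \ref{marked} is then at most
$$r\,e^{2\max|v|}\prod_{j\ge0}\Big(1+\sum_{\operatorname{def}(e)>0}e^{-\beta^j\operatorname{def}(e)}\Big)<\infty .$$

\subsection{A non-real eigenvalue: the blocks}

Fix $\cD$ and $B$ as in subsection \ref{best}, and $z_n,\nu,\kappa$ as in Lemma \ref{target}. Let $C_2=\max_\cD\|u(\tau)\|$, and choose an integer $m>r^4$ with $C_2/m\le\varepsilon/3$. For a small $\varepsilon'>0$ and a large slot $N_0$, define
$$G_i=B\lfloor\varepsilon'\log N_i\rfloor,\qquad W_i=mG_i,\qquad N_{i+1}=N_i+3W_i .$$
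We take $\varepsilon'$ so small that $|\sigma^{5W_i}(a)|\le N_i^\kappa$ for all $a$ and $i$ once $N_0$ is large. The number $N_0$ is chosen last, large enough for all the estimates below.

At stage $i$, values and best paths refer to $z=\beta^{-N_i}z_{N_i}$. Consider two different paths with the same ends, lying between the levels $N_i$ and $N_i+5W_i$. Their values differ by $\pm\re(z_{N_i}\Gamma(w))$, for a factor with $1\le|w|\le N_i^\kappa$. By Lemma \ref{target},
\begin{equation}\label{gap}
\text{their values differ by at least }N_i^\nu .
\end{equation}
In particular, in this range there is exactly one best path with given ends.

There are thus $r^2$ best paths from level $N_i$ to level $N_i+W_i$. For two of them, call \emph{splitting level} the largest $j$ at which their edges $e_j$ differ. There are fewer than $m$ splitting levels. So we can choose a slot $n_i$ such that
\begin{equation}\label{free}
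[n_i,n_i+G_i)\subset[N_i,N_i+W_i)\text{ contains no splitting level.}
\end{equation}
Note that $N_i+3W_i\le n_{i+1}\le N_i+5W_i$.

Take the target $\eta_n=\re(z_n\Gamma)$ if $|\beta|=1$, and $\eta_n=0$ if $|\beta|>1$. In both cases $\eta_n\in E$ and $d_n\to0$. Let the digits in the slots below $n_0$ be $0$, and put
$$\gamma=M^{-n_0}\big(\gamma_0+\re(z_{n_0}\Gamma)\big).$$
Then $\zeta_{n_0}=0$. Whatever the other digits are, $\psi$ has mean zero, and Lemma \ref{digits}(2) gives
\begin{equation}\label{towersums}
\bs_n(\psi_n)=\re(z_n\Gamma)+\zeta_n+O(1)\qquad\text{for all slots }n\ge N_0 .
\end{equation}

\subsection{A non-real eigenvalue: the induction}

At the start of stage $i$, the digits in the slots below $n_i$ have been chosen, and a floor $F_a$ has been marked in each tower $a$ of level $n_i$. We assume that the following hold for every choice of the remaining digits.

\smallskip
(a) $\zeta_{n_i}=\sum_{s=0}^{5W_i/B}\Lambda^sv_s$, with $v_s\in E$ and $\sum\|v_s\|\le C_1+C_2G_i/B$.

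(b) $S^F\psi(y)\le S^{F_a}\psi(y)+2C_0$ for every floor $F$ of the tower $a$ of level $n_i$ and every $y$ in its base.
\smallskip

For $i=0$ we mark floors that maximize $S^F\psi_{n_0}$, and (b) follows from Lemma \ref{digits}(3). To describe stage $i$, write $N,G,W,n,n'$ for $N_i,G_i,W_i,n_i,n_{i+1}$.

\smallskip
{\bf Step 1: steering.} By \eqref{recursion},
$$\zeta_{n'}=\Lambda^{(n'-n)/B}\zeta_n+\sum_j\Lambda^{(n'-j)/B}d_j+\sum_j\Lambda^{(n'-j)/B}u(\tau_j),$$
where $j$ runs over the slots in $[n,n')$. Put $L=W/B$. By (a), the first two terms together have the form required in Lemma \ref{steer}, because $C_1+C_2L/m+o(L)\le\varepsilon L$. Use that lemma to choose the digits in the slots of $[n+G,n')$. Only $G/B$ slots remain, so (a) will hold at stage $i+1$ however they are filled.

\smallskip
{\bf Step 2: few floors compete.} A floor of level $n'$ is a \emph{candidate} if it is contained in a marked floor of level $n$. A candidate is \emph{good} if its path is best between the levels $N$ and $n'$.

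By (a), and by \eqref{recursion} read backwards from $n$ to $N$, the norm of $\zeta_N$ is bounded by a fixed power of $\log N$. Let $F$ be a candidate that is not good. Replace its path between the levels $N$ and $n'$ by the best path with the same ends, and call the resulting floor $F'$. The floors $F$ and $F'$ have the same height in two passages through the same tower of level $N$, at most $N^\kappa$ passages apart. By \eqref{towersums} and Lemma \ref{digits}(3), the difference $S^{F'}\psi(y)-S^F\psi(y)$ equals the difference of the values of the two paths, up to $O(N^\kappa(\log N)^C)=o(N^\nu)$. By \eqref{gap} it is at least $N^\nu/2$.

Now apply (b) to the passage of level $n$ that contains $F'$. We obtain a candidate $F''$ in the same tower of level $n'$ with
\begin{equation}\label{notgood}
S^{F''}\psi(y)\ge S^F\psi(y)+N^\nu/3 .
\end{equation}
In particular, the maximum of $S^F\psi(y)$ over the candidates of a tower is attained at a good one.

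A good candidate of a given tower is determined by its vertex at level $n$. So each tower has at most $r$ of them. We claim that two of them have different vertices at \emph{every} level $j\in[n,n+G]$. Otherwise, by uniqueness of best paths, they would agree from level $j$ on, while differing at level $n$. Their restrictions to the levels from $N$ to $N+W$ would be best paths with splitting level in $[n,j)$, contrary to \eqref{free}.

\smallskip
{\bf Step 3: breaking the ties.} There are at most $r^3$ pairs $\{F,F'\}$ of good candidates lying in a common tower. Put $\tau_n=0$. By Lemma \ref{control}, for each pair,
\begin{equation}\label{additive}
S^{F'}\psi_{n'}-S^F\psi_{n'}=\mathrm{const}+\sum_{n<j<n+G}\Delta_j(\tau_j),
\end{equation}
where the constant does not depend on the digits still to be chosen. Moreover each $\Delta_j$ in this sum takes a value of modulus at least $1/4$.

Share the slots of $(n,n+G)$ equally among the pairs. In each slot select a digit with $|\Delta_j|\ge1/4$ for the pair that owns the slot. For each pair, retain those of its slots in which the selected value has the more frequent sign. Each pair retains at least $G/(3Br^3)$ slots.

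Independently for each pair, choose an integer $k$ uniformly between $0$ and the number of its retained slots. Put the selected digits in the first $k$ of them. Put $0$ in all the slots that are still empty. When the integers of the other pairs are fixed, the quantity \eqref{additive} is a monotone function of $k$, with steps at least $1/4$. So it has modulus at most $cG$ with probability at most
$$(8cG+1)\cdot3Br^3/G .$$
For $c=1/(50Br^6)$ and large $G$ this is less than $r^{-3}$. We can therefore fix the digits so that \eqref{additive} has modulus larger than $cG$ for every pair.

\smallskip
{\bf Step 4: marking.} In each tower of level $n'$, mark the good candidate $F^*$ that maximizes $S^F\psi_{n'}$. By Step 3, Lemma \ref{digits}(3) and \eqref{notgood}, every other candidate $F$ of that tower satisfies
\begin{equation}\label{margin}
S^F\psi(y)\le S^{F^*}\psi(y)-cG/2 ,
\end{equation}
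for all $y$ in the base and all choices of the later digits. Together with (b) at stage $i$, this gives (b) at stage $i+1$. The induction is complete.

\subsection{Conclusion}

All the digits are now chosen, and $\psi$ has the form \eqref{psi}. For $K>0$, let $Z_i$ be the supremum of the sums in Lemma \ref{marked} for the function $K\psi$ and the marked floors of level $n_i$. A tower of level $n_{i+1}$ consists of at most $N_i^\kappa$ passages through towers of level $n_i$, and each passage contains one candidate. By \eqref{margin},
$$Z_{i+1}\le Z_i\big(1+N_i^\kappa e^{-KcG_i/2}\big).$$
Since $G_i$ is at least a fixed positive multiple of $\log N_i$, the last factor is at most $1+N_i^{-2}$ when $K$ is large. Then $(Z_i)$ is bounded. Lemmas \ref{marked} and \ref{blowup}, applied to $K\psi$, prove Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{criterion}}\label{proofcriterion}

In this section $\theta$ is arbitrary. The main point is the following statement.

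\begin{prop}\label{dominate}
Let $g$ be a function of bounded variation on $X$, and let $x\in X$. There are a step function $g'$ and a constant $C$ such that $S_kg'(x)\le S_kg(x)+C$ for all $k\in\ZZ$.
\end{prop}

\subsection{Shadowing the tower sums}

\begin{lemma}\label{shadow}
There is a step function $g_0$ such that the sums of $g-g_0$ over complete passages through towers are bounded, uniformly in the level.
\end{lemma}

\begin{proof}
Define $\bs_n(g)$ using one point in each base. Another choice of points changes it by $O(1)$, and $\bs_{n+1}(g)=M\bs_n(g)+O(1)$. It follows that $P^s\bs_n(g)$ is bounded, and that
$$P^u\bs_n(g)=M^n\gamma^u+O(1),\qquad\gamma^u=\lim M^{-n}P^u\bs_n(g).$$

Next, $\bs_n(g)$ stays at bounded distance from $H$. By summation by parts, it suffices to check this, uniformly, for indicator functions of initial segments of $X$. Such a function agrees with some $\one_{[0,\tau)}$ outside one floor of level $n-1$, where $\tau$ is the left endpoint of a floor of the tower $1$ of level $n$. So the claim follows from \eqref{xi}.

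Hence for $K>0$ we can write $P^c\bs_n(g)=K\eta_n+O(1)$, with $\eta_n\in E$ and $d_n=O(1/K)$. Fix $K$ such that $\|d_n\|\le\varepsilon/2$, fix an integer $L\ge\max(L_0,2C_1/\varepsilon)$, and take $\gamma=\gamma_0+\eta_0$, so that $\zeta_0=0$. By \eqref{recursion}, Lemma \ref{steer} applies with $L'=L$ to the successive blocks of $L$ slots. It gives digits for which $\zeta_n$ is bounded. By Lemma \ref{digits}, the function $g_0=\gamma^u+K\psi$ has the required property.
\end{proof}

\subsection{Estimates on the surface}

Veech's construction \cite{Ve2} gives a translation surface $\cS$ with finitely many singular points, some possibly removable. It contains $I$ as a horizontal segment issuing from a singular point, and $T$ is the first return map of the upward vertical flow. There is an affine pseudo-Anosov map $\Phi$ with derivative $\operatorname{diag}(\theta,\theta^{-1})$ and $\Phi(I^{(1)})=I$. Both foliations are minimal and have no saddle connections. A point of $X$ is a point of $I$ together with a side, which tells how its vertical leaf passes the singular points.

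Fix $\varrho>0$, small in terms of $\cS$ and $\theta$, and put
$$\mathcal L(k)=\#\{j\ge0:\ d(\Phi^jx,\Phi^jT^kx)>\varrho\}.$$
This number is finite, since $\Phi$ contracts vertical leaves.

\begin{lemma}\label{error}
Let $\chi=g-g_0$. There is $C$ with $|S_k\chi(x)|\le C(1+\mathcal L(k))$ for all $k\in\ZZ$.
\end{lemma}

\begin{proof}
The sum of $\chi$ along a vertical segment means its sum over the crossings with $I$, the upper endpoint being excluded. For $y\in\cS$, with a side, let $\Psi_n(y)$ be the sum of $\chi$ from the last crossing with $I^{(n)}$ at or below $y$, up to $y$. Then $\Psi_0$ is bounded, and Lemma \ref{shadow} gives:

(i) $\Psi_{n+1}-\Psi_n$ is uniformly bounded.

(ii) Along a vertical segment of length $O(\theta^n)$, the increment of $\Psi_n$ is the sum of $\chi$, up to $O(1)$.

We also have:

(iii) Along a horizontal segment of length at most $2\varrho\theta^{-n}$ without singular points, $\Psi_n$ varies by $O(1)$.

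To see this, note that every regular point has an infinite vertical half-leaf, and that every vertical separatrix is infinite. By compactness, a short enough horizontal segment without singular points can be moved vertically, in one of the two directions, until it lies in $I$. It sweeps out an embedded rectangle of bounded height. Apply $\Phi^{-n}$ to this picture. The sums of $\chi$ along the two vertical sides of the rectangle differ by at most $\operatorname{Var}\chi+O(1)$, and $\Psi_n=0$ on $I^{(n)}$. So (iii) follows from (ii).

Let $y=T^kx$, and suppose that $d(\Phi^jx,\Phi^jy)\le\varrho$ for $m\le j\le n$. Since $\varrho$ is small, the shortest geodesics joining these pairs are images of one another under $\Phi$. Each is one straight segment, or two segments meeting at a singular point. Hence $x$ and $y$ are joined by at most two segments, with horizontal components at most $\varrho\theta^{-n}$ and vertical components at most $\varrho\theta^m$. Replace them by a bounded number of horizontal and vertical segments that go around the singular point and satisfy twice these bounds. (If $x$ or $y$ is itself singular, first move it slightly along its leaf.) By (ii) and (iii), the values of $\Psi_n-\Psi_m$ at $x$ and $y$ differ by $O(1)$.

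For large $n$, (ii) gives $S_k\chi(x)=\Psi_n(y)-\Psi_n(x)+O(1)$. The levels from $0$ to $n$ consist of at most $\mathcal L(k)+1$ stretches of the above kind and at most $\mathcal L(k)$ other levels. Using (i) for the steps outside the stretches proves the lemma.
\end{proof}

\begin{lemma}\label{pin}
There are a step function $g_1$ and a constant $C$ with $S_kg_1(x)\le C-\mathcal L(k)$ for all $k\in\ZZ$.
\end{lemma}

\begin{proof}
By minimality there is $\ell_0$ such that every horizontal segment of length $\ell_0$ meets every square of side $\varrho/1000$. Choose an integer $B'$ with $\theta^{B'}\ge1000\max(1,\ell_0/\varrho)$. It suffices to treat the levels $j$ in one residue class modulo $B'$, and then to add the $B'$ functions obtained.

We use integer combinations $Q$ of indicator functions of polygons with horizontal and vertical sides. Away from the singular points, the mixed derivative $\partial_1\partial_2Q$ is a finite sum of point masses, located at corners. A \emph{right dipole} is a vertical segment carrying the mass $+1$ at its top and $-1$ at its bottom. A \emph{left dipole} has the opposite signs. For the indicator function of a rectangle, the right and left sides are dipoles of these two kinds.

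Subtracting the indicator function of a rectangle whose right side is a given right dipole moves that dipole to the left side of the rectangle. In the same way a left dipole can be moved to the right. We call these operations \emph{pushes}. A push only decreases $Q$.

Let $2\pi m_0$ be the largest cone angle. Starting from the zero function, we construct functions $Q_n$, for $n$ in the residue class, with the following property.

\smallskip
$(*)$ The measure $\partial_1\partial_2Q_n$ is a sum of at most $m_0$ right dipoles and at most $m_0$ left dipoles. After applying $\Phi^n$, each of them has length at most $\varrho$, and can be pushed a distance $\varrho/1000$ without meeting $\Phi^nx$ or a singular point.
\smallskip

We describe the passage from $Q_{n-B'}$ to $Q_n$ after applying $\Phi^n$. The old dipoles now have length at most $\varrho/1000$, and they can be pushed a distance $\ell_0$. If $\Phi^nx$ is within $\varrho/100$ of a singular point, let $o$ be that point and $\varrho'=\varrho/10$. Otherwise let $o=\Phi^nx$ and $\varrho'=\varrho/1000$. Let $2\pi m$ be the angle at $o$. Consider the square $[2\varrho',3\varrho']^2$ in each of the $m$ upper right quadrants at $o$, and the square $[-3\varrho',-2\varrho']^2$ in each of the $m$ lower left quadrants.

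Push as many old right dipoles as possible, up to $m$, until their bottoms lie in distinct squares of the first kind. Likewise push as many old left dipoles as possible, up to $m$, until their tops lie in distinct squares of the second kind. Choose any point in each unused square. These $2m$ points are alternate vertices of a polygon $U$ around $o$ with $4m$ horizontal and vertical sides. Add $\one_U$.

Each pushed dipole cancels a corner of $U$, and prolongs a vertical side of $U$ into a single dipole of the same kind. So the number of dipoles of each kind becomes the maximum of $m$ and its former value. The new dipoles have length at most $8\varrho'$, and can be pushed a distance $\varrho'$ without meeting $o$ or $\Phi^nx$. Thus $(*)$ holds again.

The polygon $U$ contains $\Phi^nx$ in its interior and lies within distance $\varrho$ of it. No push meets $\Phi^nx$. Restrict $Q_n$ to $I$, taking limits from above, and put $f_n=Q_n\circ T-Q_n$. Then
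\begin{equation}\label{pinn}
S_kf_n(x)=Q_n(T^kx)-Q_n(x)\le-\#\{j\le n\text{ in the class}:\ d(\Phi^jx,\Phi^jT^kx)>\varrho\}.
\end{equation}

For $y<y'$ inside one interval $I_a$, the difference $f_n(y')-f_n(y)$ is the mass of $\partial_1\partial_2Q_n$ in the flow box over $[y,y']$. By $(*)$, the function $f_n$ has at most $4m_0$ jumps inside the intervals $I_a$, of total size at most $4m_0$. The horizontal sides used in passing from $Q_{n-B'}$ to $Q_n$ have total length $O(\theta^{-n})$ before $\Phi^n$ is applied. So $f_n=f_{n-B'}$ outside a set of measure $O(\theta^{-n})$.

It follows that the $f_n$ are uniformly bounded, and that a subsequence converges to a step function $g_1$ outside a finite set. The orbit of $x$ meets this set finitely many times. Passing to the limit in \eqref{pinn} therefore costs only an additive constant, independent of $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dominate}]
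Take $g'=g_0+Cg_1$, with the constant $C$ of Lemma \ref{error}.
\end{proof}

\subsection{End of the proof}

We compare the three statements of Theorem \ref{criterion} with a fourth one:

\smallskip
(4) Some function $g$ of bounded variation on $X$ has a summable point $x$.
\smallskip

Such a function has mean zero, since $S_kg(x)/k\to\int g$ and $S_kg(x)\to-\infty$ as $k\to\pm\infty$. Note also that a function of bounded variation on an orbit extends to one on $X$.

Proposition \ref{dominate} and Lemma \ref{blowup} give (4)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(4). Let $J$ be a wandering interval of $f$. By Poincar\'e recurrence for $T$, each $h(f^kJ)$ is a point. Since $T$ has no connection, these points form an orbit of $T$ or of its left continuous version. So they define a point $x\in X$. As $\sum_k|f^kJ|\le1$, there is $s\in J$ with $\sum_kDf^k(s)<\infty$. The points $f^ks$ are ordered like the points $T^kx$. Hence $g(T^kx)=\log Df(f^ks)$ has bounded variation on the orbit of $x$, and $x$ is summable for $g$.

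(4)$\Leftrightarrow$(3). Write $\mathcal H(p)=-\sum p_k\log p_k$ and $\|D_p\|=\sup_t|\sum p_kD_k(x,t)|$. We use the variational formula
$$\log\sum_{|k|\le n}e^{S_kg(x)}=\max_p\Big(\mathcal H(p)+\sum_kp_kS_kg(x)\Big),$$
where $p$ runs over the probability vectors on $[-n,n]$. For $g$ of mean zero, integration by parts gives Koksma's inequality $|\sum p_kS_kg(x)|\le\operatorname{Var}(g)\|D_p\|$. So (4) implies (3).

Conversely, assume (3), and let $\mathcal B$ be the convex hull of the functions $\pm C(\one_{[0,t)}-t)$. By the minimax theorem,
$$\inf_{g\in\mathcal B}\log\sum_{|k|\le n}e^{S_kg(x)}=\max_p\big(\mathcal H(p)-C\|D_p\|\big)\le C .$$
For each $n$ choose a function in $\mathcal B$ for which the logarithm is at most $C+1$. These functions have supremum norm and variation at most $C$. A subsequence converges pointwise on the orbit of $x$, and its limit gives (4). \qed

\section{Pseudo-Anosov diffeomorphisms and sharpness of the hypotheses}\label{sharp}

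The number $\theta_1$ is quadratic exactly when $\cS$ is square-tiled up to a linear change of coordinates; see \cite{KS} and \cite[Section 5]{BHM}. So Theorem \ref{main} applies to every self-similar IET whose surface is not of this kind. We now show that neither its conclusion nor its hypothesis can be improved in general.

\subsection{The additional interval is needed}

The examples of \cite[Corollary 1.6]{BBH} have $r=4$, and $\theta_1$ is a Salem number of degree four. We recall why four intervals do not suffice for them. A wandering interval of an AIET with log-slope vector $\gamma\in\RR^A$ gives a point $x$ that is summable for $\gamma$. Then $\langle\lambda,\gamma\rangle=0$, so $M^n\gamma$ is bounded. Replace the edge $e_n$ in the path of $x$ by a parallel edge. By \eqref{prefix}, this produces times $k_n$ with $|k_n|\to\infty$ and $S_{k_n}\gamma(x)$ bounded, a contradiction.

For these maps the least number of intervals of an affine Denjoy counterexample is therefore exactly five.

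\subsection{Square-tiled surfaces}

Quadratic rotations show that the hypothesis of Theorem \ref{main} cannot be dropped. A second expanding eigenvalue is not a substitute for it.

\begin{prop}
There is a self-similar exchange of four intervals for which $R$ has a real eigenvalue in $(1,\theta_1)$ and the conditions of Theorem \ref{criterion} fail.
\end{prop}

\begin{proof}
Consider the L-shaped surface made of three unit squares. Let $H_0$ be the kernel of the holonomy map on its first homology. A basis of $H_0$ consists of the long core curve minus twice the short one, taken in the horizontal and in the vertical direction. The affine multitwists with derivatives
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
act on $H_0$ by
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
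Their product $\Phi_0$ has derivative $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, and its trace on $H_0$ is $3$.

In the direction $(1,1)$ the surface is a single cylinder. The intersection number of a cycle with its core is, up to sign, the difference of the two holonomy coordinates of the cycle. So the affine Dehn twist $\Phi_1$ in this cylinder, with derivative $\left(\begin{smallmatrix}4&-3\\3&-2\end{smallmatrix}\right)$, acts trivially on $H_0$.

For $m\ge1$, the map $\Phi_1^m\Phi_0$ is pseudo-Anosov, since its derivative has trace $6+12m$. It has the eigenvalue $(3+\sqrt5)/2$ on $H_0$. As $m\to\infty$, its two eigendirections tend to $(1,1)$ and $(1,-3)$. Fix a large $m$, and call these eigendirections vertical and horizontal respectively. By \cite{Ve2}, a power of $(\Phi_1^m\Phi_0)^{-1}$ is the map $\Phi$ of a self-similar exchange of four intervals, and $R$ has the spectrum of $\Phi$ on homology. In particular $R$ has a real eigenvalue in $(1,\theta_1)$.

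The vertical direction is close to that of the cylinder. So from any point we can follow the vertical leaf, upwards or downwards, once around the cylinder without leaving it. This segment meets each horizontal arc that crosses the cylinder exactly once, and all these arcs have the same length.

Given $x\in X$, take such a segment at $\Phi^nx$ and apply $\Phi^{-n}$. We obtain a vertical segment with endpoint $x$ that crosses $[0,t)$ a total of $c\theta^nt+O(1)$ times, uniformly in $t$ and $n$, where $c>0$. Hence there are times $k_n$ with $|k_n|\to\infty$ and $\sup_t|D_{k_n}(x,t)|$ bounded. Uniform distributions on many of the $k_n$ violate condition (3).
\end{proof}

Theorem \ref{criterion} gives the exact condition on square-tiled surfaces, but we have no finite procedure for checking it. The number of intervals it provides depends on $T$, and we do not know whether $r+1$ intervals suffice in that case as well.

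\begin{thebibliography}{CGM2}

\bibitem[Ba]{Ba} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem[BBH]{BBH} X. Bressaud, A. I. Bufetov, P. Hubert, \emph{Deviation of ergodic averages for substitution dynamical systems with eigenvalues of modulus one}, Proc. London Math. Soc. 109 (2014); arXiv:1106.2666.

\bibitem[BHM]{BHM} X. Bressaud, P. Hubert, A. Maass, \emph{Persistence of wandering intervals in self-similar affine interval exchange transformations}, Ergodic Theory Dynam. Systems 30 (2010); arXiv:0801.2088.

\bibitem[CG]{CG} R. Camelier, C. Gutierrez, \emph{Affine interval exchange transformations with wandering intervals}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem[Co]{Co} M. Cobo, \emph{Piece-wise affine maps conjugate to interval exchanges}, Ergodic Theory Dynam. Systems 22 (2002).

\bibitem[CGM1]{CGM1} M. Cobo, R. Guti\'errez-Romo, A. Maass, \emph{Wandering intervals in affine extensions of self-similar interval exchange maps: the cubic Arnoux--Yoccoz map}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1511.09194.

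\bibitem[CGM2]{CGM2} M. Cobo, R. Guti\'errez-Romo, A. Maass, \emph{Characterization of minimal sequences associated with self-similar interval exchange maps}, Nonlinearity 31 (2018); arXiv:1705.04638.

\bibitem[CF]{CF} J.-P. Conze, K. Fr\c{a}czek, \emph{Cocycles over interval exchange transformations and multivalued Hamiltonian flows}, Adv. Math. 226 (2011); arXiv:1003.1808.

\bibitem[De]{De} A. Denjoy, \emph{Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. 11 (1932).

\bibitem[KS]{KS} R. Kenyon, J. Smillie, \emph{Billiards on rational-angled triangles}, Comment. Math. Helv. 75 (2000).

\bibitem[Le]{Le} G. Levitt, \emph{La d\'ecomposition dynamique et la diff\'erentiabilit\'e des feuilletages des surfaces}, Ann. Inst. Fourier 37 (1987).

\bibitem[MMY1]{MMY1} S. Marmi, P. Moussa, J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18 (2005).

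\bibitem[MMY2]{MMY2} S. Marmi, P. Moussa, J.-C. Yoccoz, \emph{Affine interval exchange maps with a wandering interval}, Proc. London Math. Soc. 100 (2010); arXiv:0805.4737.

\bibitem[St]{St} R. M. Starr, \emph{Quasi-equilibria in markets with non-convex preferences}, Econometrica 37 (1969).

\bibitem[Ve1]{Ve1} W. A. Veech, \emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2}, Trans. Amer. Math. Soc. 140 (1969).

\bibitem[Ve2]{Ve2} W. A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).

\end{thebibliography}

\end{document}
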